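\documentclass[oneside]{amsart}
\usepackage{amssymb, amsmath, amsthm}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cbrac}[1]{\left\{#1\right\}}
\newcommand{\MM}{\mathcal{M}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{mainthm}{Theorem}
\newtheorem{question}{Question}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{subsection}

\title[Cactus products and Dehn functions in $\Out(G_1\ast G_2\ast G_3\ast G_4)$]{Cactus products and Dehn functions in the outer automorphism group of a free product of four finite groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

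\begin{document}

\begin{abstract}
We prove that the outer automorphism group of a free product of four non-trivial finite groups has quadratic Dehn function, and that all of its finitely presented subgroups satisfy a quadratic isoperimetric inequality.
We also decide conjugacy between its elements of infinite order.
The results apply to the palindromic automorphism group of the free group of rank three, whose Dehn function had been asserted to be exponential.
The proofs use a $2$-complex of marked cactus products, every reduced diagram over which can be given a CAT(0) metric.
\end{abstract}

\maketitle

\section*{Introduction}
The subject of this paper is the large scale geometry of $\Out(G)$, where $G$ is a free product of $n$ non-trivial finite groups.
The best known example is the universal Coxeter group $W_n=(\ZZ/2)^{\ast n}$.
For $n\leq 3$ the group $\Out(G)$ is virtually free, so the first interesting case is $n=4$.
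We determine the Dehn function in that case, both for the group and for its finitely presented subgroups.

The analogy with free groups suggests two different answers.
The Dehn function of $\Out(F_m)$ is exponential for $m\geq 3$, by work of Hatcher and Vogtmann~\cite{HV}, Bridson and Vogtmann~\cite{BV} and Handel and Mosher~\cite{HM}.
Up to finite kernel and finite index, $\Out(W_4)$ is the group $\Pi A_3<\Aut(F_3)$ of palindromic automorphisms introduced by Collins~\cite{Collins}, and Gongopadhyay and Kundu~\cite{GK} state that this too has exponential Dehn function.
We return to their statement in Remark~\ref{rem_discrepancy}.
On the other hand some subgroups of $\Out(W_4)$ are known to be non-positively curved.
Building on work of Brady~\cite{Brady}, Piggott, Ruane and Walsh~\cite{PRW} showed that $\Aut(W_3)\cong\Aut(F_2)$ is a CAT(0) group.
Their argument goes through the four strand braid group and is special to factors of order two.
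Lyman~\cite{Lyman} found CAT(0) structures for mapping tori of suitable powers of polynomially growing automorphisms of $W_n$.
The natural space for $\Out(W_4)$ itself is the complex of McCullough and Miller~\cite{MM}, but Cunningham~\cite{Cunningham} showed that its simplices cannot be given equivariant shapes of constant curvature which make it CAT(0).

We work with this complex, which is related to Griffin's description~\cite{Griffin} of partial conjugations as motions of \emph{cactus products}, which are spaces glued together in the pattern of a tree.
Each pattern carries a product of factor groups, and McCullough--Miller space records how the cosets of these products meet.
Griffin used this to calculate homology, the essential feature being that some of the products meet along diagonals and not along coordinate subgroups.
With four factors the diagonals can be isolated.
They occur only in the star-shaped patterns, and the other maximal patterns express plain commutation.
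We shrink each star-shaped piece to a point, which turns the commutators into octagons.

The resulting complex still has positive curvature, because two octagons may share two consecutive edges.
Within any one diagram, however, such a pair can be trimmed along a common chord, and a pair of $3$-colourings shows that the trimming never creates positive curvature elsewhere.
This gives our first main theorem.
\begin{mainthm}
Let $G=G_1\ast G_2\ast G_3\ast G_4$, where each $G_i$ is finite and non-trivial.
Then the Dehn function of $\Out(G)$ is quadratic.
\end{mainthm}
Dehn functions are not in general inherited by subgroups.
Our curvature condition is local, and so in this case the upper bound is inherited.
\begin{mainthm}
With $G$ as above, every finitely presented subgroup of $\Out(G)$ satisfies a quadratic isoperimetric inequality.
\end{mainthm}
It follows that $\Aut(G_1\ast G_2\ast G_3)$ has quadratic Dehn function for all non-trivial finite factors.
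Applying the same geometry to annuli gives the last main theorem.
\begin{mainthm}
With $G$ as above, there is an algorithm which decides whether two elements of infinite order in $\Out(G)$ are conjugate.
\end{mainthm}

Several of the methods have precedents.
Huang and Osajda~\cite{HO} study complexes that need not be CAT(0) by finding CAT(0) diagrams over them, and Brown~\cite{Brown} modifies regular polygons along their overlaps in small cancellation theory.
The passage to subgroups uses Howie's towers~\cite{Howie} in the manner of Hanlon and Mart\'{\i}nez-Pedroza~\cite{HMP}.
We do not treat five or more factors, and for infinite factors we obtain only the weaker statement of Remark~\ref{rem_infinite}.

Section~\ref{section_prelim} collects the standard facts that we need.
In Section~\ref{section_cacti} we describe the marked cactus products on four factors and construct the complex $Z$.
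The colourings and the metrics on diagrams occupy Section~\ref{section_curvature}.
The main theorems and their corollaries are proved in Section~\ref{section_main}.

\section{Preliminaries}\label{section_prelim}
We fix notation for free products and then recall the relevant properties of diagrams.

\subsection{Free products}
Conjugation is written $H^g=g^{-1}Hg$.
A non-trivial free factor of a group is its own normaliser, and distinct factors of a free product intersect trivially.
These two facts will be used without comment.

Suppose that $G$ is a free product of finitely many non-trivial finite groups.
By the Kurosh subgroup theorem every automorphism permutes the conjugacy classes of the factors.
The group $\Aut(G)$ is finitely presented~\cite{Gilbert}, and $\Out(G)$ has a torsion-free subgroup of finite index~\cite{GL}.

\subsection{Diagrams}\label{section_diagrams}
All of our $2$-complexes are built from triangles.
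Unless stated otherwise, maps between them are combinatorial: they take open cells homeomorphically to open cells.
An \emph{immersion} is a locally injective map.

A \emph{diagram over $X$} is a connected planar $2$-complex $D$ together with a map $D\rightarrow X$.
A vertex of $D$ is \emph{interior} if its link is a circle, and its \emph{degree} is then the length of that circle.
The link of any other vertex is a disjoint union of arcs and points.
The diagram is \emph{reduced} if the map is locally injective away from the vertices.
In a reduced diagram the link of an interior vertex maps to a closed path without backtracking in the corresponding link of $X$.
The composite of a reduced diagram with an immersion is again reduced.

Van Kampen's lemma says that a null-homotopic edge loop in $X$ is the boundary cycle of a finite, simply connected, reduced diagram.
Likewise two freely homotopic essential edge loops are the boundary cycles of a finite reduced annular diagram.
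See~\cite[Chapter~V]{LS}.

If a group acts cocompactly and with finite stabilisers on a simply connected, locally finite $2$-complex, then its Dehn function is equivalent to the function which measures the number of triangles needed to fill edge loops of length at most $L$.
The Dehn function is unchanged by passing to a subgroup of finite index or to the quotient by a finite normal subgroup~\cite{Bridson}.
A finitely presented group with subquadratic Dehn function is hyperbolic~\cite{Bowditch}, so the Dehn function of a group containing $\ZZ^2$ is at least quadratic.

\subsection{Some metric considerations}\label{section_metric}
Let $D$ be a simply connected planar complex of Euclidean polygons, with finitely many shapes, in which the angles at each interior vertex sum to at least $2\pi$.
We use three properties.
\begin{itemize}
\item[(a)] The path metric on $D$ is complete and CAT(0). In particular the displacement function of an isometry is convex~\cite[II.5 and II.6]{BH}.
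\item[(b)] If $D$ is a compact disc with boundary of length $\ell$, then its area is at most $\ell^2/4\pi$~\cite[\S2]{BZ}.
\item[(c)] On the vertices of $D$ the path metric is quasi-isometric to the edge metric, with constants depending only on the shapes~\cite[I.7]{BH}.
\end{itemize}

\section{Cactus products on four factors}\label{section_cacti}
In this section and the next $G=G_1\ast G_2\ast G_3\ast G_4$, where the $G_i$ are non-trivial but not necessarily finite.
When the letters $i,j,k,l$ appear together they stand for $1,2,3,4$ in some order.

\subsection{Points, lines and planes}
Choose spaces $Y_i$ with fundamental groups $G_i$.
A cactus product glues them together at points, in the pattern of a tree~\cite{Griffin}.
The wedge sum has a single gluing point.
A gluing point can be split in two, and a branch can then be carried around a loop in the space to which it is attached.
This motion conjugates the factors in the branch.
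With four spaces there are at most three gluing points, and the generic patterns are the four stars and the twelve paths.
The following definition records the markings which each pattern can reach.

\begin{definition}
A \emph{point} is a quadruple $(H_1,H_2,H_3,H_4)$ of subgroups of $G$, taken up to simultaneous conjugation, such that $H_i$ is conjugate to $G_i$ and $G=H_1\ast H_2\ast H_3\ast H_4$.
Through such a point there pass the following sets of points.
\begin{itemize}
\item The \emph{line} of type $ij$ is obtained by replacing $H_j$ with $H_j^a$, for $a\in H_i$. We call $i$ its \emph{centre} and $j$ its \emph{direction}.
\item The \emph{star plane} with centre $i$ is obtained by replacing $H_j,H_k,H_l$ with $H_j^a,H_k^b,H_l^c$, for $a,b,c\in H_i$.
\item The \emph{path plane} of type $\cbrac{ij,kl}$ is obtained by replacing $H_j,H_l$ with $H_j^a,H_l^b$, for $a\in H_i$ and $b\in H_k$. Its \emph{centres} are $i$ and $k$.
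\end{itemize}
The type is regarded as part of the data of a line or plane.
\end{definition}
The lines or planes of any one type partition the points.
A line of type $ij$ is \emph{incident} with the star plane of centre $i$ which contains it, and with the two path planes of types $\cbrac{ij,kl}$ and $\cbrac{ij,lk}$ which contain it.
A point is incident with the lines and planes through it.

Incidence makes the points, lines and planes into a poset, whose realisation we denote $\MM$.
This is the complex of McCullough and Miller for four factors: the $29$ types, one of points, twelve of lines and sixteen of planes, are their labelled bipartite trees.
It is the unbased form of the coset complex of~\cite{Griffin}.
\begin{theorem}[\cite{MM}]\label{thm_MM}
The complex $\MM$ is contractible.
\end{theorem}

\begin{lemma}\label{lemma_incidence}
\begin{enumerate}
\item A path plane of type $\cbrac{ij,kl}$ is a grid $H_i\times H_k$, and the lines incident with it are the rows and the columns.
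\item Two distinct lines incident with a star plane have at most one common point, and none if they have the same direction.
\item If a star plane $S$ meets a path plane $P$, and the centre of $S$ is a centre of $P$, then $S\cap P$ is a single line incident with both.
\end{enumerate}
\end{lemma}
\begin{proof}
For (1), suppose that $g$ conjugates $(H_i,H_j^a,H_k,H_l^b)$ to $(H_i,H_j^{a'},H_k,H_l^{b'})$.
Then $g\in H_i\cap H_k$, so $g=1$.
Hence $a'a^{-1}\in H_i\cap H_j$ and $b'b^{-1}\in H_k\cap H_l$, which gives $a=a'$ and $b=b'$.
Varying $a$ gives a line of type $ij$ and varying $b$ gives a line of type $kl$.

For (2), distinct lines of the same type are disjoint.
Suppose that lines of types $ij$ and $ik$ both pass through $(H_i,H_j,H_k,H_l)$, and that $g$ conjugates $(H_i,H_j^a,H_k,H_l)$ to $(H_i,H_j,H_k^b,H_l)$.
Then $g\in H_i\cap H_l$, so $g=1$ and $a=b=1$.

For (3), let $S$ have centre $i$, let $P$ have type $\cbrac{ij,kl}$ and let $(H_i,H_j,H_k,H_l)$ be a common point.
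The line of type $ij$ through this point lies in both planes.
Conversely suppose that the point $(H_i,H_j^a,H_k,H_l^b)$ of $P$ lies in $S$.
An element conjugating it to one of the quadruples which define $S$ normalises $H_i$, and so belongs to $H_i$.
Therefore $H_l^b=H_l^c$ for some $c\in H_i$, and $b\in H_lH_i$.
Applying the retraction of $G$ onto $H_k$ shows that $b=1$.
\end{proof}

\subsection{Shrinking the star planes}
Modulo conjugation, moving one branch around $Y_i$ is the same as moving the other two backwards together.
So in a star plane each of the three directions is a diagonal of the other two.
We now remove this structure by absorbing each line into its star plane.

\begin{definition}
The simplicial complex $Z$ has three \emph{kinds} of vertex: the points, the star planes and the path planes.
It is the union of the triangles $\cbrac{N,S,P}$, where $N$ is a point lying in both the star plane $S$ and the path plane $P$, and the centre of $S$ is a centre of $P$.
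\end{definition}

\begin{proposition}\label{prop_Z}
The complex $Z$ is simply connected.
If the $G_i$ are finite then $Z$ is locally finite, and $\Out(G)$ acts on it cocompactly, with finite stabilisers, preserving the kinds of the vertices.
\end{proposition}
\begin{proof}
Send each line to the star plane incident with it, and fix the other vertices of $\MM$.
This defines a simplicial map $\MM\rightarrow Z$, which collapses the triangles containing a star plane.
Every edge of $Z$ is the image of an edge of $\MM$.
The vertices of $\MM$ over a given vertex of $Z$ span a connected subgraph, which is either a single vertex or a star plane together with its lines.
So every edge loop in $Z$ is the image of an edge loop in $\MM$, and Theorem~\ref{thm_MM} shows that $Z$ is simply connected.

Now let the $G_i$ be finite.
Each plane is finite and each point lies in sixteen planes, so $Z$ is locally finite.
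An automorphism of $G$ permutes the conjugacy classes of the factors.
After the corresponding relabelling of indices it acts on points and planes, and inner automorphisms act trivially.
Any point is the image of $(G_1,G_2,G_3,G_4)$ under an automorphism, so the action is cocompact.
An outer automorphism which fixes this point is represented by an automorphism permuting the four subgroups $G_i$, and there are finitely many of these.
By local finiteness all stabilisers are finite.
\end{proof}

\begin{example}\label{example_W4}
When $G=W_4$ a path plane has four points and four lines.
Its link in $Z$ is a circle of length eight, in which points alternate with star planes.
So $Z$ is a union of octagons, each of them coned to its centre.
The two path planes incident with a line share two consecutive edges of their octagons, and so do two path planes through a point which have the same centres.
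\end{example}

\section{Curvature of diagrams}\label{section_curvature}
Vertices of a diagram over $Z$ are given the kinds of their images.
We call points and star planes \emph{rim vertices}, since in Example~\ref{example_W4} they lie on the rims of the octagons.
In the link of a rim vertex, path planes alternate with rim vertices of the other kind.
So an interior rim vertex of a reduced diagram has even degree $2d\geq 4$.
It is joined by $d$ edges to path planes and by $d$ edges to rim vertices.

\subsection{Two colourings}
There are three partitions of $\cbrac{1,2,3,4}$ into two pairs, and we call them \emph{colours}.
To a path plane $P$ of type $\cbrac{ij,kl}$ we assign the colours
\begin{equation}
\sigma(P)=\bigl\{\cbrac{i,j},\cbrac{k,l}\bigr\}\quad\text{ and }\quad\nu(P)=\bigl\{\cbrac{i,k},\cbrac{j,l}\bigr\}.
\end{equation}
We say that a star plane \emph{sees} the colour $\sigma(P)$ and that a point \emph{sees} the colour $\nu(P)$.
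Two properties are immediate.
\begin{itemize}
\item[(C1)] The colours $\sigma(P)$ and $\nu(P)$ are different.
\item[(C2)] Given a point $N$ in a star plane $S$, a triangle $\cbrac{N,S,P}$ is determined by $\sigma(P)$ and $\nu(P)$.
\end{itemize}
For (C2), let $i$ be the centre of $S$.
Then $\sigma(P)$ gives $j$ and $\nu(P)$ gives $k$, and only one path plane of type $\cbrac{ij,kl}$ passes through $N$.

\begin{lemma}\label{lemma_links}
Let $v$ be an interior vertex of a reduced diagram over $Z$.
\begin{enumerate}
\item If $v$ is a path plane then its degree is at least $8$.
\item If $v$ is a rim vertex of degree $4$ then it sees the same colour on its two path planes.
\item If $v$ is a rim vertex of degree $6$ then it sees three different colours on its three path planes.
\end{enumerate}
\end{lemma}
\begin{proof}
The link of $v$ maps to a closed path without backtracking in a link of $Z$.

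By parts (1) and (3) of Lemma~\ref{lemma_incidence}, the link of a path plane is the incidence graph between the points of a grid and its rows and columns.
Along a path without backtracking the rows and columns alternate, and a row meets a column only once.
So a closed such path visits at least four lines, which proves (1).

Suppose that $v$ is a point.
The vertices of its link in $Z$ are four star planes, one for each centre, and twelve path planes, each joined to the star planes of its two centres.
A closed path of length $4$ visits two path planes with the same pair of centres, so their values of $\nu$ agree.
A closed path of length $6$ visits three different centres $i,j,k$.
Its path planes have centres $\cbrac{i,j}$, $\cbrac{j,k}$ and $\cbrac{k,i}$, which give three different values of $\nu$.

Suppose that $v$ is a star plane $S$.
In its link each path plane $P$ is joined to the points of the line $S\cap P$.
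The colour $\sigma(P)$ determines the direction of this line and is determined by it.
A closed path of length $4$ visits two distinct points which lie on the lines of both of its path planes.
These lines coincide by Lemma~\ref{lemma_incidence}(2), so the values of $\sigma$ agree.

A closed path of length $6$ visits three distinct points and three distinct path planes.
If two of the three lines coincided then all three points would lie on that line, and so the third line would coincide with it too.
This is impossible because a line is incident with only two path planes.
So the three lines are distinct and meet pairwise.
By Lemma~\ref{lemma_incidence}(2) they have different directions, which give three different values of $\sigma$.
\end{proof}

An interior rim vertex of degree $4$ will be called an \emph{ear}.
In Example~\ref{example_W4} it is the middle vertex of two edges shared by a pair of octagons.

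\begin{lemma}\label{lemma_ears}
In a reduced diagram over $Z$,
\begin{enumerate}
\item no edge joins two ears, and
\item an interior rim vertex of degree $6$ has at most one edge leading to an ear.
\end{enumerate}
\end{lemma}
\begin{proof}
If an edge joins two ears then one is a point and the other is a star plane.
By Lemma~\ref{lemma_links}(2) the path planes of the two triangles on this edge have the same value of $\nu$ and the same value of $\sigma$.
By (C2) these triangles have the same image in $Z$, so the diagram is not reduced.

Let $v$ be an interior rim vertex of degree $6$, with path planes $P_1,P_2,P_3$.
Suppose that two of its edges lead to ears.
We may number the planes so that one of these edges lies between $P_1$ and $P_2$ and the other lies between $P_2$ and $P_3$.
The two ears are of the same kind, and by Lemma~\ref{lemma_links}(2) that kind sees a single colour $c$ on all of $P_1,P_2,P_3$.
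By Lemma~\ref{lemma_links}(3) the vertex $v$, which is of the other kind, sees every colour.
In particular it sees $c$ on one of the three planes, contradicting (C1).
\end{proof}

\subsection{Trimming the ears}
Let $D$ be a reduced diagram over $Z$.
Make each triangle isosceles, with two sides of length $1$ meeting in an angle $\pi/4$ at the path plane.
The angles at the rim vertices are $3\pi/8$ and the third side is shorter than $1$.
In Example~\ref{example_W4} this makes the octagons regular.

The angles at an ear sum to only $3\pi/2$.
The four triangles at an ear form a quadrilateral with vertices $P,u,P',u'$ in cyclic order, where $P$ and $P'$ are path planes and $u$ and $u'$ are rim vertices.
All four sides have length $1$.
We delete the interior of this quadrilateral and put a unit square in its place.
In terms of octagons, we cut the ear off each of the two octagons along the chord $uu'$ and glue the chords together.

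By Lemma~\ref{lemma_ears}(1) no triangle contains two ears, so all of these replacements may be made at once.
The result is the \emph{trimmed diagram} $D'$.
It is homeomorphic to $D$ and has the same boundary, and its $1$-skeleton is a subgraph of that of $D$.

\begin{proposition}\label{prop_trim}
The angles at each interior vertex of $D'$ sum to at least $2\pi$.
\end{proposition}
\begin{proof}
At a path plane a corner of a square replaces two angles of $\pi/4$.
So the sum is unchanged, and it is at least $2\pi$ by Lemma~\ref{lemma_links}(1).

An interior rim vertex of $D'$ is not an ear, so in $D$ it has degree $2d$ with $d\geq 3$.
Let $b\leq d$ of its edges lead to ears.
For each of these, two angles of $3\pi/8$ are replaced by one of $\pi/2$.
The sum is therefore
\begin{equation}
(3d-b)\frac{\pi}{4}.
\end{equation}
If $d\geq 4$ then $3d-b\geq 2d\geq 8$.
If $d=3$ then $b\leq 1$ by Lemma~\ref{lemma_ears}(2), and again $3d-b\geq 8$.
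\end{proof}

\begin{theorem}\label{thm_area}
A finite, simply connected, reduced diagram over $Z$ whose boundary cycle has $L$ edges contains at most $L^2/\pi$ triangles.
\end{theorem}
\begin{proof}
The trimmed diagram is a tree-like union of discs and arcs.
The perimeters $\ell_1,\ldots,\ell_r$ of the discs sum to at most $L$.
By Proposition~\ref{prop_trim} and property (b) of Section~\ref{section_metric}, the total area is at most
\begin{equation}
\sum_s\frac{\ell_s^2}{4\pi}\leq\frac{L^2}{4\pi}.
\end{equation}
A triangle which survives has area $\sqrt2/4>1/4$, and a square has area $1$ and accounts for four triangles.
So the number of triangles is at most four times the area.
\end{proof}

\begin{remark}
The trimming depends on the diagram.
Whether a corner of an octagon is cut off depends on which octagon is placed beside it, so we do not obtain a CAT(0) metric on $Z$ itself.
\end{remark}

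\section{Isoperimetry and conjugacy}\label{section_main}
From now on the factors are finite unless stated otherwise.

\subsection{The Dehn function}
\setcounter{mainthm}{0}
\begin{mainthm}\label{thm_dehn}
Let $G=G_1\ast G_2\ast G_3\ast G_4$, where each $G_i$ is finite and non-trivial.
Then the Dehn function of $\Out(G)$ is quadratic.
\end{mainthm}
\begin{proof}
By Proposition~\ref{prop_Z} and van Kampen's lemma, every edge loop in $Z$ bounds a reduced diagram.
Theorem~\ref{thm_area} now gives the upper bound.

For the lower bound choose $w\in G_1\ast G_2$ of infinite order.
Let $\phi_{p,q}$ be the automorphism which fixes $G_1\ast G_2$, conjugates $G_3$ by $w^p$ and conjugates $G_4$ by $w^q$.
The centraliser of $G_1\ast G_2$ in $G$ is trivial, so $\phi_{p,q}$ is inner only when it is the identity, that is when $p=q=0$.
Hence $\Out(G)$ contains $\ZZ^2$.
\end{proof}

\begin{corollary}\label{cor_palindromic}
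The palindromic automorphism group $\Pi A_3$ has quadratic Dehn function.
\end{corollary}
\begin{proof}
Let $\iota\in\Aut(F_3)$ invert each element of a basis.
An automorphism takes the basis elements to palindromes if and only if it commutes with $\iota$, so $\Pi A_3$ is the centraliser of $\iota$.
The group $F_3\rtimes\langle\iota\rangle$ is isomorphic to $W_4$, with $\langle\iota\rangle$ as one of the four factors and with $F_3$ as the characteristic subgroup of words of even length.
So $\Pi A_3$ is the stabiliser of $\iota$ in $\Aut(W_4)$.
Its map to $\Out(W_4)$ has kernel of order two.
The image is the stabiliser of the conjugacy class of $\iota$, which has finite index.
\end{proof}

\begin{remark}\label{rem_discrepancy}
Theorem~1.1 of~\cite{GK} states that the Dehn function of $\Pi A_m$ is exponential for every $m\geq 3$.
Corollary~\ref{cor_palindromic} shows that this is incorrect for $m=3$.
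Our results say nothing about $m\geq 4$.
\end{remark}

\subsection{Finitely presented subgroups}
Theorem~\ref{thm_area} applies to any reduced diagram over a complex which immerses in $Z$.
The following form of the tower construction~\cite{Howie,HMP} supplies such complexes.

\begin{lemma}\label{lemma_tower}
Let $X$ be a connected $2$-complex with finitely presented fundamental group.
Then there is an immersion $T\rightarrow X$ from a finite connected complex which induces an isomorphism of fundamental groups.
\end{lemma}
\begin{proof}
Choose a finite connected simplicial complex $K$ and a continuous map $f\colon K\rightarrow X$ which induces an isomorphism of fundamental groups.
After subdivision and a homotopy we may assume that $f$ is simplicial with respect to the second barycentric subdivision of $X$.

Let $T_0$ be the smallest subcomplex of $X$ containing $f(K)$, and let $f_0\colon K\rightarrow T_0$ be the induced map.
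Suppose that $f_s\colon K\rightarrow T_s$ has been defined and is not surjective on fundamental groups.
Lift it to the covering space of $T_s$ corresponding to the image of $\pi_1K$.
Let $T_{s+1}$ be the smallest subcomplex containing the image of the lift, and let $f_{s+1}$ be the lift itself.

The map $T_{s+1}\rightarrow T_s$ is an immersion, and it is surjective because $T_s$ is minimal.
It is not bijective, since its inverse would be a section of a non-trivial connected covering.
So the number of cells of $T_s$ increases with $s$.
But $f_s$ takes each simplex of $K$ into a single closed cell, so $T_s$ has at most seven times as many cells as $K$ has simplices.

The process therefore stops at some $T=T_s$, for which $\pi_1K\rightarrow\pi_1T$ is surjective.
The composite $\pi_1K\rightarrow\pi_1T\rightarrow\pi_1X$ is an isomorphism, and hence so are both of its factors.
\end{proof}

\begin{mainthm}\label{thm_subgroups}
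With $G$ as above, every finitely presented subgroup of $\Out(G)$ satisfies a quadratic isoperimetric inequality.
\end{mainthm}
\begin{proof}
Let $H$ be such a subgroup.
On passing to a subgroup of finite index we may assume that $H$ is torsion-free.
Then $H$ acts freely on $Z$, and $X=Z/H$ has fundamental group $H$.
Take $T\rightarrow X$ from Lemma~\ref{lemma_tower}.
The group $H$ acts freely and cocompactly on the universal cover $\widetilde T$, and the immersion lifts to an immersion $\widetilde T\rightarrow Z$.

An edge loop of length $L$ in $\widetilde T$ bounds a reduced diagram over $\widetilde T$.
This is also a reduced diagram over $Z$, so it has at most $L^2/\pi$ triangles by Theorem~\ref{thm_area}.
\end{proof}

\begin{corollary}
Let $A=G_1\ast G_2\ast G_3$, where each $G_i$ is finite and non-trivial.
Then $\Aut(A)$ has quadratic Dehn function.
Moreover, the preimage in $\Aut(A)$ of any finitely generated subgroup of $\Out(A)$ satisfies a quadratic isoperimetric inequality.
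\end{corollary}
\begin{proof}
Extend automorphisms of $A$ to $G=A\ast\ZZ/2$ by the identity on the last factor.
If such an extension is conjugation by $g$ then $g$ normalises both $A$ and $\ZZ/2$, so $g=1$.
Thus $\Aut(A)$ embeds in $\Out(G)$, and Theorem~\ref{thm_subgroups} gives the upper bound.
For $w\in G_1\ast G_2$ of infinite order, conjugation of $A$ by $w$ and the partial conjugation of $G_3$ by $w$ generate a copy of $\ZZ^2$.
This gives the lower bound.

The complex of McCullough and Miller for three factors is a tree, so $\Out(A)$ is virtually free.
Its finitely generated subgroups are therefore finitely presented.
So are their preimages, being extensions by the finitely presented group $A$, and Theorem~\ref{thm_subgroups} applies again.
\end{proof}

\begin{remark}\label{rem_infinite}
Theorem~\ref{thm_area} holds for arbitrary non-trivial factors, but $Z$ is then no longer locally finite in general.
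The proof of Theorem~\ref{thm_subgroups} still shows that any finitely presented group of symmetric outer automorphisms which acts freely on $Z$ satisfies a quadratic isoperimetric inequality.
\end{remark}

\subsection{Conjugacy}
Write $d$ for the edge metric on the vertices of $Z$.

\begin{lemma}\label{lemma_annulus}
There is a constant $C$ with the following property.
Let $g\in\Out(G)$ have infinite order, and let $u$ and $v$ be vertices with $d(u,gu)\leq L$ and $d(v,gv)\leq L$.
Then for some $m\in\ZZ$ there is an edge path from $u$ to $g^mv$, every vertex $x$ of which satisfies $d(x,gx)\leq CL$.
\end{lemma}
\begin{proof}
The group $\langle g\rangle$ acts freely on $Z$, so $L\geq 1$ and the quotient has fundamental group $\langle g\rangle$.
Shortest edge paths from $u$ to $gu$ and from $v$ to $gv$ project to freely homotopic essential loops.
Take a reduced annular diagram between them.

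Its universal cover $D$ is a simply connected reduced diagram over $Z$.
A generator $t$ of the deck group acts on $D$, and the map $D\rightarrow Z$ intertwines $t$ with $g$.
On the two boundary lines of $D$ there are vertices $\tilde u$ and $\tilde v$ which map to $u$ and to some $g^mv$.
Each is joined to its image under $t$ by a boundary path with at most $L$ edges.

Trimming is canonical, so $t$ acts on $D'$ by an isometry.
By Proposition~\ref{prop_trim} and property (a) of Section~\ref{section_metric}, the displacement function of $t$ is convex.
It is therefore at most $L$ along the geodesic from $\tilde u$ to $\tilde v$.

Choose points at most one unit apart along this geodesic and move each to a vertex of a cell containing it.
By property (c), consecutive vertices may be joined by edge paths of uniformly bounded length.
This gives an edge path from $\tilde u$ to $\tilde v$ which stays uniformly close to the geodesic.
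By (c) again, each of its vertices is joined to its image under $t$ by at most $CL$ edges, for a universal constant $C$.
The edges of $D'$ are edges of $D$, so the image of this path in $Z$ has the required property.
\end{proof}

\begin{mainthm}
With $G$ as above, there is an algorithm which decides whether two elements of infinite order in $\Out(G)$ are conjugate.
\end{mainthm}
\begin{proof}
Fix a vertex $o$ of $Z$, and choose $r$ such that every vertex is within distance $r$ of the orbit of $o$.
The set
\begin{equation}
B=\cbrac{b\in\Out(G)\mid d(o,bo)\leq 2r+1}
\end{equation}
is finite, symmetric and generates $\Out(G)$.
The word length $|g|$ with respect to $B$ is comparable to $d(o,go)$, up to an additive constant.

Suppose that $g$ has infinite order, that $h=\gamma^{-1}g\gamma$ and that $|g|,|h|\leq L$.
Apply Lemma~\ref{lemma_annulus} with $u=o$ and $v=\gamma o$ to obtain an edge path $x_0,\ldots,x_s$ from $o$ to $g^m\gamma o$.
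By repeating a vertex if necessary we may assume that $s\geq1$.
Choose $\gamma_e$ with $d(\gamma_eo,x_e)\leq r$ for $0\leq e\leq s$, taking $\gamma_0=1$ and $\gamma_s=g^m\gamma$.
Then $\gamma_e^{-1}\gamma_{e+1}\in B$, and
\begin{equation}
d(o,\gamma_e^{-1}g\gamma_eo)\leq d(x_e,gx_e)+2r.
\end{equation}
So there is a constant $C'$, depending only on $G$, such that $h$ is obtained from $g$ by successive conjugations by elements of $B$, all of the intermediate elements having length at most $C'L$.

The word problem is solvable by Theorem~\ref{thm_dehn}.
We may therefore list the ball of radius $C'L$ and join two of its elements whenever they are conjugate by an element of $B$.
The elements $g$ and $h$ are conjugate if and only if they lie in the same component of this finite graph.
\end{proof}

A quadratic Dehn function is necessary for a group to be automatic, so Theorem~\ref{thm_dehn} leaves room for a stronger result.
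\begin{question}
Is $\Out(G_1\ast G_2\ast G_3\ast G_4)$ automatic when the factors are finite?
\end{question}

\end{document}
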